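\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Hb}{\overline{H}{}^3}
\newcommand{\Kh}{\widehat K}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Convex boundaries with ideal vertices\\ in arbitrary hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a complete, oriented, non-elementary hyperbolic 3-manifold, and let $S$ be a closed surface made of components of its conformal boundary. The manifold may have cusps, degenerate ends or an infinitely generated fundamental group, and $S$ may be compressible. In the quasiconformal deformations of $N$ supported on $S$, we consider the convex surfaces of finite area which face $S$, avoid the convex core, and reach infinity at finitely many points. No regularity is assumed.

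We prove that the third fundamental form classifies these objects. The metrics which occur are exactly those of curvature at most $1$ whose closed geodesics, when contractible in the 3-manifold, are longer than $2\pi$ or bound a hemisphere. In particular, Schlenker's theorem on the dihedral angles of ideal hyperbolic manifolds, and the associated circle packing theorem, hold for every such pair $(N,S)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Dihedral angles and third fundamental forms}

Let $S$ be a closed surface in the boundary of a 3-manifold $M$, and let $\sigma$ be a cellulation of $S$ by polygons with at least three sides, at least three of them meeting at each vertex. A {\bf circuit} is a closed path without backtracking in the dual graph which is contractible in $M$. It is {\bf elementary} if it is the boundary of a dual face. For a function $w$ from the edges of $\sigma$ to $(0,\pi)$, consider the condition:
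\begin{itemize}
\item[(R)] $w$ sums to $2\pi$ along elementary circuits, and to more than $2\pi$ along all the others.
\end{itemize}
Our starting point is the following extension of the results of Andreev \cite{An} and Rivin \cite{Ri} on ideal polyhedra. An ideal hyperbolic manifold is the convex hull of finitely many points at infinity, provided that its boundary misses the convex core.

\begin{thm}[Schlenker \cite{S1}]\label{tm:old}
Let $M$ be compact, with incompressible boundary of genus at least $2$, and suppose that its interior has a convex co-compact metric. Then each pair $(\sigma,w)$ on $\partial M$ satisfying {\rm (R)} gives the combinatorics and the exterior dihedral angles of exactly one ideal hyperbolic structure on $M$.
\end{thm}

Gluing a hemisphere in each dual face turns $w$ into a metric on $\partial M$, which plays the role of the third fundamental form of the boundary. For compact convex boundaries in convex co-compact manifolds, the third fundamental forms were classified by Schlenker \cite{S2} in the smooth case and by Prosanov \cite{Pr} in the polyhedral case. There, all closed geodesics contractible in $M$ are longer than $2\pi$. Theorem \ref{tm:old} belongs to the borderline case, with one closed geodesic of length $2\pi$ for each ideal vertex.

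We extend theorem \ref{tm:old} in two ways. Away from the hemispheres, the metric can be any metric of curvature at most $1$ in the sense of Aleksandrov. And the hypotheses on the 3-manifold are removed: it need not be convex co-compact, geometrically finite or of finite type, and $S$ need not be incompressible.

\subsection{The main result}

Throughout the paper, $\Gamma\subset PSL(2,\C)$ is discrete, torsion-free and non-elementary, and $N=H^3/\Gamma$. We fix a non-empty finite union $S$ of compact components of the conformal boundary of $N$. We call $\Delta\subset S^2$ its preimage, and set
$$Z=S^2\setminus\Delta,\qquad M=N\cup S .$$
A closed curve in $S$ is contractible in $M$ if and only if it lifts to a closed curve in $\Delta$.

A {\bf deformation} is a quasiconformal homeomorphism $\phi$ of $S^2$ whose Beltrami coefficient is $\Gamma$-invariant and vanishes almost everywhere on $Z$. It gives a new action of $\Gamma$ on $\Hb=H^3\cup S^2$, through $\phi\Gamma\phi^{-1}$. Deformations change the conformal structure of $S$. They keep the cusps, the ending laminations, and the conformal structure of the rest of the boundary. If $N$ is convex co-compact and $S$ is its whole boundary, they give all the convex co-compact metrics on the interior of $M$.

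\begin{df}\label{df:convex}
A {\bf convex structure} on $M$ is a pair $(\phi,K)$, where $\phi$ is a deformation and $K\subset\Hb$ is a closed convex set, invariant under $\phi\Gamma\phi^{-1}$, such that:
\begin{enumerate}
\item the convex hull of $\phi(Z)$ in $H^3$ is contained in the interior of $K$;
\item $K$ meets $\phi(\Delta)$ in finitely many orbits of points, the {\bf ideal vertices};
\item the boundary $\partial K$ of $K$ in $H^3$ has finite area modulo $\Gamma$.
\end{enumerate}
It is {\bf ideal} if $K$ is the convex hull of $\phi(Z)$ and of its ideal vertices. We identify $(\phi_1,K_1)$ and $(\phi_2,K_2)$ if there is a M\"obius map $A$ such that $AK_1=K_2$, $A\phi_1=\phi_2$ on $Z$, and $A\phi_1$ is equivariantly isotopic to $\phi_2$ on $\Delta$.
\end{df}

The support planes of $K$ form a surface in de Sitter space, which carries a length pseudo-metric. In the associated complete metric space, each ideal vertex gives a circle of length $2\pi$. Filling these circles with hemispheres and dividing by $\Gamma$ yields a metric on $S$, defined up to isotopy. This is the {\bf third fundamental form} of $(\phi,K)$; the construction is justified in section \ref{se:third}. For a smooth, strictly convex boundary without ideal vertices it is the classical notion.

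\begin{df}
A length metric on $S$, inducing its topology, is {\bf admissible} if it is locally $\cat(1)$ and if, for its lift to $\Delta$, each closed geodesic either has length greater than $2\pi$ or bounds an isometrically embedded unit hemisphere.
\end{df}

\begin{thm}\label{tm:main}
The third fundamental form is a bijection from the convex structures on $M$ to the isotopy classes of admissible metrics on $S$. The ideal vertices correspond to the hemispheres.
\end{thm}

\subsection{Ideal manifolds and circle packings}

For metrics made only of hemispheres, theorem \ref{tm:main} reads as follows.

\begin{thm}\label{tm:angles}
Let $\sigma$ be a cellulation of $S$. A function $w$ from its edges to $(0,\pi)$ gives the exterior dihedral angles of an ideal structure on $M$ with boundary combinatorics $\sigma$ if and only if it satisfies {\rm (R)}. This structure is unique.
\end{thm}

Theorem \ref{tm:old} is the case where $N$ is convex co-compact and $S$ is its whole boundary, assumed incompressible. As in \cite{S1}, there is a consequence of Koebe type.

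\begin{thm}\label{tm:koebe}
Let $T$ be a triangulation of $S$ whose lift to $\Delta$ is simplicial. Up to the identification above, there is a unique pair made of a deformation $\phi$ and an invariant circle packing of $\phi(\Delta)$ with nerve $T$.
\end{thm}

\subsection{Related work}

Polyhedral surfaces with both finite and ideal vertices were classified in the fuchsian case by Schlenker and Rousset \cite{S1,Ro}. Chen and Schlenker \cite{CS} prescribe a smooth third fundamental form on some ends and a conformal structure on others, for convex co-compact manifolds with incompressible boundary. A version for non-smooth convex surfaces in $H^3$ was announced by Moussong, as reported in \cite{S1}.

The convex core itself is excluded by condition (1) of definition \ref{df:convex}. Its bending lamination is described by Bonahon, Otal and Lecuire \cite{BO,Le}, and uniqueness was proved by Dular and Schlenker \cite{DS}, and by Dular \cite{Du} in the geometrically finite case. None of these realization or rigidity theorems is used below.

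\subsection{About the proofs}

The main point is a direct proof of global uniqueness. Suppose that two convex sets have the same third fundamental form, and fix the axis of an element $\gamma\in\Gamma$. Of two corresponding support planes, we move the one which is further from the axis, along a contracting flow, until both are equally far. The difference of their positions defines a map from the torus $\C^*/\la\gamma\ra$ to an open surface. This map has degree zero and non-negative Jacobian, so its Jacobian vanishes. Only one element of $\Gamma$ is involved, which is why the topology of $N$ plays no role.

Two ingredients have well-known ancestors. The monotonicity of lengths along convex foliations of spacetimes is used by Barbot, B\'eguin and Zeghib \cite{BBZ} and by Belraouti \cite{Be}. Deducing rigidity from the positivity of a local index is the method of He and Schramm for circle packings \cite{HS}.

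Existence follows from uniqueness and a compactness statement, by Aleksandrov's deformation method. As in Rivin and Hodgson \cite{RH}, paths of polyhedral metrics are obtained from paths of smooth ones.

\subsection{Contents of the sections}

Section \ref{se:dual} deals with dual surfaces, and section \ref{se:flow} with the flow. In section \ref{se:third} we construct the third fundamental form and show that it is admissible. Uniqueness is in section \ref{se:unique} and compactness in section \ref{se:compact}. The three theorems are proved in section \ref{se:exist}.

\section{Dual surfaces}\label{se:dual}

\subsection{Some classical facts}

By the measurable Riemann mapping theorem \cite{AB}, each point of the Teichm\"uller space of $S$ comes from a deformation, which can locally be chosen to depend continuously on the point. We also use the following facts.

\begin{itemize}
\item[(F1)] Let $\phi$ be a deformation, and let $\psi:\Delta\to\phi(\Delta)$ be conformal, equivariant, and equivariantly isotopic to $\phi$. Then the map equal to $\psi$ on $\Delta$ and to $\phi$ on $Z$ is a M\"obius map. Indeed it is a homeomorphism since $S$ is compact, so by Rickman's gluing lemma \cite{Rk} it is quasiconformal, and conformal almost everywhere. See also \cite{Ma}.
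\item[(F2)] Quasiconformal maps are locally in $W^{1,r}$ for some $r>2$. Continuous maps of this class are differentiable almost everywhere and send null sets to null sets \cite{AIM}.
\item[(F3)] A proper, cocompact, locally $\cat(1)$ length space is $\cat(1)$ if and only if it has no closed geodesic shorter than $2\pi$. If it has a closed geodesic of length $L\le2\pi$, it contains an isometrically embedded circle of length at most $L$ \cite[II.4.16]{BH}.
\end{itemize}
Distinct components of a space are at infinite distance from each other.

\subsection{Support planes}

Let $\R^{3,1}$ carry the form $\la\cdot,\cdot\ra$ of signature $(-,+,+,+)$. Points of $\Hb$ are rays of future causal vectors, and $\cone(K)$ is the closed cone over a closed set $K\subset\Hb$. A point $x$ of the de Sitter space $dS=\{\la x,x\ra=1\}$ determines the half-space $\{\la x,\cdot\ra>0\}$, its boundary plane, and a closed disk $D(x)\subset S^2$. The disks grow along past-directed causal curves. We set
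$$Q(x,x')=\la x-x',x-x'\ra .$$

Let $K\subset\Hb$ be closed, convex, and meet $H^3$. Its {\bf dual surface} $K^*$ is the set of $x\in dS$ such that $\la x,\cdot\ra\le0$ on $K$, with equality at some finite or ideal point. If $h$ is the Euclidean support function of $K$ in a Klein model, then $K^*$ is parametrized by
\begin{equation}\label{eq:klein}
x(u)=\frac{(h(u),u)}{\sqrt{1-h(u)^2}},\quad u\in S^2\setminus K,\qquad
\la dx,dx\ra=\frac{|du|^2}{1-h^2}-\frac{dh^2}{(1-h^2)^2}.
\end{equation}
No disk of $K^*$ lies in the interior of another one, so $Q\ge0$ on $K^*$. Lipschitz curves in $K^*$ thus have a length, which defines a pseudo-distance $d_K$.

If $x\in K^*$ touches $K$ at an ideal point $p$, then $K^*$ contains the {\bf light ray} $x+\R_+p$, which has zero length and along which the disks shrink to $p$. Conversely, two distinct nested disks of $K^*$ lie on such a ray, and the smaller one touches $K$ only at $p$.

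We call {\bf convex domain} a set $K$ as in definition \ref{df:convex}. When only one is considered we take $\phi$ to be the identity, and call $V$ the set of ideal vertices. The boundary of the convex hull of $Z$, called the {\bf dome}, is the image of $\Delta$ under the nearest point retraction, so it is compact modulo $\Gamma$. Hence $K$ contains a uniform neighborhood of this hull, and $D(x)\subset\Delta$ for all $x\in K^*$.

Each disk $x\in K^*$ is contained in a unique maximal disk $m(x)\in K^*$. The {\bf star} of a maximal disk is its union with the finitely many light rays issuing from it.

By (\ref{eq:klein}), $K^*\cup V$ is homeomorphic to $\Delta$, and its disks meeting a given compact subset of $\Delta$ form a compact set. So $\Gamma$ acts on it freely, properly and cocompactly. Choose a point in each disk, continuously and equivariantly. The resulting map $K^*\cup V\to\Delta$ is properly homotopic to $x(u)\mapsto u$. It induces a homotopy equivalence $(K^*\cup V)/\Gamma\to S$, unique up to homotopy, which we call the {\bf marking}.

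\subsection{Closed curves}

The next lemma is a form of the inequality of Rivin and Hodgson \cite{RH} which needs no regularity.

\begin{lemma}\label{lm:closed}
Let $K$ be a convex domain. Let $x:\R/L\Z\to K^*$ be Lipschitz, with $\la x',x'\ra=1$ almost everywhere, and suppose that $\mu=x''+x$ is a measure with values in $\cone(K)$. Then $L\ge2\pi$. If $L=2\pi$, all the planes $x(s)$ go through one ideal vertex.
\end{lemma}

\begin{proof}
Consider the even $L$-periodic functions given on $[0,L]$ by
$$k_0(s)=\cos(s-L/2),\qquad k_1(s)=(s-L/2)\sin(s-L/2).$$
They satisfy $k_0''+k_0=2\sin(L/2)\delta_0$ and $k_1''+k_1=2k_0+c\delta_0$ for some constant $c$. So $k_0*\mu=2\sin(L/2)x$ and $k_1*\mu=2k_0*x+cx$. Integration by parts gives $\int\la x,d\mu\ra=0$. Therefore
$$\iint k_1(s-s')\la d\mu(s),d\mu(s')\ra=2\int\la x,k_0*\mu\ra\,ds=4L\sin(L/2).$$
If $L\le2\pi$ then $k_1\ge0$, and the left-hand side is non-positive. Hence $L=2\pi$, and $\la d\mu(s),d\mu(s')\ra$ vanishes where $s-s'\notin\pi\Z$.

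If $\mu$ were carried by a pair $\{s_0,s_0+\pi\}$, we would have $x(s_0+\pi)=-x(s_0)$, and $K$ would have empty interior. So the circle splits into two $\pi$-periodic Borel sets of non-zero measure. Their measures are orthogonal causal vectors, so they are multiples of one null vector $p\in\cone(K)$, and $\mu$ takes its values in $\R_+p$. The function $k=\la x,p\ra$ is non-positive and satisfies $k''+k=0$. It is thus zero.
\end{proof}

Say that a convex domain is {\bf smooth} if it has no ideal vertex and $\partial K$ is smooth, with positive definite second fundamental form. Then $K^*$ is a Riemannian surface of curvature less than $1$. Along its unit speed geodesics, $x''+x$ is a positive multiple of the point where $x$ touches $K$. By lemma \ref{lm:closed} and (F3), $K^*$ is $\cat(1)$.

Every convex domain is a Hausdorff limit of smooth ones. To see it, intersect it with a large neighborhood of the convex hull of $Z$, take a small neighborhood of the result, and smooth its boundary, which is strictly convex and compact modulo $\Gamma$ \cite{GW}.

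\subsection{Convergence}

\begin{lemma}\label{lm:conv}
Let $K_n$ be convex domains without ideal vertices, for possibly different deformations, converging in the Hausdorff topology to a closed convex set $K$ which meets $H^3$. Let $x_n,x'_n\in K_n^*$ converge to $x,x'\in K^*$. Then
$$\limsup d_{K_n}(x_n,x'_n)\le d_K(x,x'),\qquad
\min(\pi,d_{K_n}(x_n,x'_n))\to\min(\pi,d_K(x,x')).$$
\end{lemma}

\begin{proof}
Use (\ref{eq:klein}), with the origin in $K$. Let $u$ be a Lipschitz curve in $S^2\setminus K$. At almost every time, $(h_n\circ u)'=y_n\cdot u'$ for any contact point $y_n\in K_n$, and similarly for $h$. Limits of contact points are contact points, so $(h_n\circ u)'\to(h\circ u)'$. The lengths converge by dominated convergence, and the first assertion follows.

It remains to show that $d_K(x,x')\le l$ when $l_n=d_{K_n}(x_n,x'_n)\to l<\pi$. Suppose first that the $K_n$ are smooth. Let $c_n:[0,1]\to K_n^*$ be minimizing geodesics from $x_n$ to $x_n'$. For each linear form $k$ which is non-negative on $\cone(K_n)$,
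\begin{equation}\label{eq:sine}
(k\circ c_n)''+l_n^2\,k\circ c_n\ge0 .
\end{equation}
Since $l<\pi$, this bounds the time coordinate of $c_n$ from above. It is bounded from below by (\ref{eq:klein}), so the $c_n$ stay in a compact part of $dS$.

Apply (\ref{eq:sine}) to a basis of linear forms which are positive on all future causal vectors. The coordinates of $c_n$ are bounded and uniformly semi-convex. So a subsequence converges locally uniformly on $(0,1)$, with derivatives converging almost everywhere, to a curve $c$ in $K^*$ of constant speed $l$. Semi-convexity also shows that $c(0^+)$ exists and that $x-c(0^+)$ is future causal or zero. These two points of $K^*$ are then equal or on a common light ray. The same holds at the other end, so $d_K(x,x')\le l$.

For general $K_n$, apply the smooth case to smooth approximations of each $K_n$, and then to a diagonal sequence.
\end{proof}

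\subsection{Near an ideal vertex}\label{ss:vertex}

Let $K$ be a convex domain and $p\in V$. Choose a Klein model whose north pole is $p$ and whose south pole is in $Z$. The vertical axis is then in the interior of $K$. Put $\alpha=x_0-x_3$, $\beta=x_0+x_3$ and $x_\perp=x_1+ix_2$, so that $\la x,x\ra=|x_\perp|^2-\alpha\beta$. On $K^*$ we have $\alpha\ge0$ and $\beta>0$. The {\bf longitude} of $x$ is $\theta=\arg x_\perp$. In a chart sending the poles to $0$ and $\infty$, $D(x)$ has center $x_\perp/\beta$ and radius $1/\beta$. Define
$$\omega(\tau)=\max_{z\in K}\frac{2|z_\perp|}{e^{\tau}\alpha(z)+e^{-\tau}\beta(z)} .$$

\begin{prop}\label{pr:omega}
The integral $\int_0^\infty\omega$ and the series $\sum_{k\ge0}\omega(k)$ converge, and $\omega(\tau)\to0$ as $\tau\to\infty$.
\end{prop}

\begin{proof}
Cut $K$ by the plane orthogonal to the axis at arclength $\tau$, and let $r(\tau)$ be the largest distance from a point of the section to the axis. For large $\tau$ the section is compact, has perimeter at least $2r(\tau)$, and lies in a neighborhood of $p$ which embeds in the quotient. Projection to the axis is $1$-Lipschitz, so the coarea formula and the finiteness of the area give $\int^\infty r<\infty$.

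The number $\omega(0)$ is the largest Euclidean distance from $K$ to the axis. Joining a point of $K$ to the pole on the other side of the equatorial plane shows that $\omega(0)\le2\tanh r(0)$. By translation, $\omega\le2r$. We conclude because $\log\omega$ is $1$-Lipschitz.
\end{proof}

The points of $K^*$ with $\alpha=0$ form the light rays going to $p$, and there the metric is $d\theta^2$. The other points can be written
$$(\alpha,\beta,x_\perp)=(\delta e^{-\tau},\delta e^{\tau},\sqrt{1+\delta^2}\,e^{i\theta}),$$
where $\delta>0$ is a function of $(\tau,\theta)$, defined for all $\theta$ when $\tau$ is large. We have
\begin{equation}\label{eq:cusp}
\delta/\sqrt{1+\delta^2}\le\omega(\tau),\qquad \la dx,dx\ra\le\delta^2d\tau^2+(1+\delta^2)d\theta^2 .
\end{equation}
As $x\to p$ we have $\beta\to\infty$, and $\tau\to\infty$ off the light rays. So $|x_\perp|\to1$: small disks are asymptotically tangent to $p$, in the direction $\theta$.

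Let $\Kh$ be the surface with boundary obtained from $K^*\cup V$ by replacing each $p$ by a circle of {\bf base points} $(p,\theta)$, one for each direction. The group $\Gamma$ acts on it cocompactly. Each light ray ends at a base point, which we add to the corresponding star. Some base points may be the end of no ray; such a point is regarded as a star by itself, and as its own maximal element.

Let $Y$ be the complete metric space associated with $(K^*,d_K)$.

\begin{prop}\label{pr:vertex}
\begin{enumerate}
\item The natural map $K^*\to Y$ extends to a continuous map $q:\Kh\to Y$, which is constant on stars. The {\bf equator} $e_p(\theta)=q(p,\theta)$ is $1$-Lipschitz.
\item Consider a Lipschitz curve in $dS$ with velocity in $-\cone(K)$, starting at a point of $K^*$ close to $p$. As long as $\beta\ge e^k$, its coordinate $x_\perp$ moves by at most $3\sum_{j\ge k}\omega(j)$.
\end{enumerate}
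\end{prop}

\begin{proof}
(1) Towards $p$, a meridian of (\ref{eq:klein}) consists of the points $(\tau,\theta)$ with $\tau$ increasing to $\infty$, followed possibly by a light ray. Two points close to $p$ can be joined by following their meridians back to $\tau=T$, and then the circle $\tau=T$. By (\ref{eq:cusp}) this path has length at most $|\theta-\theta'|+o(1)$ as $T\to\infty$.

(2) Along the curve $\alpha$ and $\beta$ do not increase. Initially $0\le\alpha\beta\le1$, and $\alpha\beta\ge-1$ on $dS$, so $|\alpha|\le1/\beta$. While $\beta$ stays in $[e^j,e^{j+1}]$, $\alpha$ changes by at most $2e^{-j}$. The increment of $x$ is in $-\cone(K)$, so by definition of $\omega(j)$ the increment of $x_\perp$ is at most $3\omega(j)$.
\end{proof}

\section{A contracting flow}\label{se:flow}

\subsection{Definition and main property}

Let $K$ be a convex domain. Let $E\subset H^3$ be a point or a complete geodesic whose closed $2\eps$-neighborhood lies in the interior of $K$. A half-space at distance $\rho>0$ from $E$ can be written
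$$x=\sinh\rho\;a+\cosh\rho\;b,$$
with $a\in E$ and $b$ a unit vector orthogonal to the linear span of $E$. We call $\rho$ the {\bf level} of $x$. Let $U=\{\rho>\eps\}\subset dS$. It contains $K^*$, on which $\rho\ge2\eps$.

Represent the points of $K$, other than the ends of $E$, by vectors $z=a'+v$ with $a'\in E$, $v\perp E$ and $|v|\le1$. For $x\in U$ define
$$f(x)=\max_z\la x,z\ra,\quad n(x)=\cosh\eps\;a+\sinh\eps\;b,\quad
g(x)=-\la x,n(x)\ra=\sinh(\rho-\eps),\quad t=f/g .$$
Then $K^*=\{t=0\}$ and $n(x)\in K$. We have $\cosh\rho\tanh2\eps-\sinh\rho\le f\le e^{-\rho}$. So, when $t$ stays in a compact subset of $(0,\infty)$, $\rho$ stays in a compact subset of $(\eps,\infty)$.

Let $\partial f(x)$ be the convex hull of the vectors $z$ which realize the maximum. It is compact and depends upper semi-continuously on $x$. Each $\zeta\in\partial f(x)$ satisfies $\la\zeta,x\ra=f(x)$ and $\la\zeta,\cdot\ra\le f$. Consider the differential inclusion
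\begin{equation}\label{eq:flow}
\dot x=-\xi,\qquad \xi=\zeta+t(x)n(x),\qquad\zeta\in\partial f(x).
\end{equation}
It is tangent to $dS$, since $\la\xi,x\ra=f-tg=0$. It has local solutions by Filippov's existence theorem for upper semi-continuous inclusions with compact convex values \cite{Fi}.

\begin{lemma}\label{lm:flow}
From each $x\in K^*$ starts a unique trajectory of (\ref{eq:flow}). It can be parametrized by its level, as $\Phi(x,\lambda)$ with $\eps<\lambda\le\rho(x)$, and $\Phi$ is locally Lipschitz. Moreover:
\begin{enumerate}
\item The trajectory is past-directed and causal. It first follows the light ray from $x$ to $m(x)$. Then $t$ increases strictly from $0$ to $\infty$, and the trajectory is timelike, uniformly on compact subsets of $\{t>0\}$.
\item If $y,y'$ are any points of the trajectories of $x,x'$, then $Q(y,y')\le Q(x,x')$.
\item For each $t_1>0$ there is $\kappa<1$ such that $Q(y,y')\le\kappa Q(x,x')$ whenever $t(y),t(y')\ge t_1$.
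\end{enumerate}
\end{lemma}

\begin{proof}
Along a solution we have, almost everywhere, $\dot f=-\la\zeta,\xi\ra$ and $\dot g=\la n,\xi\ra$. Hence
$$g\,\dot t=-\la\xi,\xi\ra\ge2t|\la\zeta,n\ra|+t^2 .$$
By Gronwall's lemma $t$ remains non-negative. So $\xi\in\cone(K)$, $-\la\xi,\xi\ra\ge t^2$, and $\dot g\le-e^{-\eps}$. A causal curve stays in a compact set while its level stays in a compact interval. The solution therefore reaches every level in $(\eps,\rho(x)]$, and $t\to\infty$.

Now let $y,y'\in U$ have coordinates $(\rho,a,b)$ and $(\rho',a',b')$, with $t=t(y)\ge t(y')\ge 0$. Put $A=-\la a,a'\ra-1\ge0$ and $B=1-\la b,b'\ra\ge0$. For a velocity $-\xi$ at $y$,
\begin{equation}\label{eq:support}
\la\xi,y'\ra\le t\big(g(y')+\la n(y),y'\ra\big)=-t\,(A\cosh\eps\sinh\rho'+B\sinh\eps\cosh\rho'),
\end{equation}
while
\begin{equation}\label{eq:Q}
Q(y,y')=2A\sinh\rho\sinh\rho'+2B\cosh\rho\cosh\rho'-2(\cosh(\rho-\rho')-1).
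\end{equation}
So, when $y$ moves and $y'$ is fixed,
$$\dot Q=2\la\xi,y'\ra\le-\frac{t\sinh\eps}{\cosh\rho}\max(Q,0).$$

To go from $(x,x')$ to any pair of points on solutions issued from them, first move each point along the part where $t=0$. Then move both together, with equal values of $t$. Finally move the one which has to go further. At each stage $Q$ does not increase, which proves (2).

While $t$ runs through $[t_1/2,t_1]$, the levels stay in a fixed compact interval. Also $\dot t$ is bounded above, because a maximizing vector $a'+v$ satisfies $-\la a,a'\ra\le\coth\eps$ when $f\ge0$. Hence $dQ/dt\le-c\max(Q,0)$ on that interval, with $c>0$, and (3) follows.

On a level set, (\ref{eq:Q}) shows that $Q$ is positive off the diagonal, and locally comparable to a squared distance. So (2) implies that trajectories are unique and that $\Phi$ is locally Lipschitz in $x$. It is locally Lipschitz in $\lambda$ because trajectories are causal. Finally, the light ray from $x$ to $m(x)$ is a solution, and no larger disk is in $K^*$. This completes (1).
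\end{proof}

\subsection{Trajectories issued from ideal vertices}

We give the base points the level $\infty$, and set $\Phi((p,\theta),\infty)=p$.

\begin{lemma}\label{lm:base}
The map $\Phi$ extends continuously to all $(y,\lambda)$ with $y\in\Kh$ and $\eps<\lambda\le\rho(y)$.
\begin{enumerate}
\item The trajectory of $(p,\theta)$ meets $K^*$ exactly along the light ray ending at $(p,\theta)$, if there is one. Elsewhere $t>0$, and it is timelike.
\item For two base points over $p$, parts (2) and (3) of lemma \ref{lm:flow} hold with $Q(x,x')$ replaced by $|e^{i\theta}-e^{i\theta'}|^2$.
\item If $q(y)=q(y')$, the trajectories of $y$ and $y'$ coincide in $\{t>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t>0$, and call {\bf leaf} the corresponding level set of the function $t$. If $y,y'$ lie on the leaf, (\ref{eq:support}) gives $\la\xi,y-y'\ra\ge0\ge\la\xi',y-y'\ra$. So $y-y'$ is orthogonal to a convex combination of the timelike vectors $\xi,\xi'$. The chords of a compact part of the leaf are thus uniformly spacelike, and its length metric induces its usual topology.

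Let $P_t(x)$ be the point where the trajectory of $x$ meets the leaf. The map $P_t$ is continuous, locally uniformly Lipschitz in $t$, and does not increase lengths. Let $x_n\to y$ and $x_n'\to y'$ in $\Kh$, with $q(y)=q(y')$. The sequences $P_t(x_n)$ and $P_t(x_n')$ are bounded, and their distance in the leaf tends to $0$. Since the sequences are arbitrary, both converge, to a common limit $P_t(y)=P_t(y')$.

Now let $x_n\to(p,\theta)$. A subsequence of the trajectories converges to a causal curve of disks containing $p$, defined at all levels. Its points with $t>0$ are of the form $P_t(p,\theta)$. Its points with $t=0$, if any, form a light ray going to $p$, which ends at $(p,\theta)$ by proposition \ref{pr:vertex}(2).

If no ray ends at $(p,\theta)$, the limit is therefore the curve $t\mapsto P_t(p,\theta)$. If one does, we can compute $P_t(p,\theta)$ with points of that ray, and the limit is the ray followed by the trajectory of its maximal disk. In both cases the limit does not depend on the sequence. This gives the continuous extension, (1) and (3).

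For (2), approach the two base points by points $x_n,x_n'$ with the same value of $\beta$. Then $Q(x_n,x_n')=|x_{n\perp}-x'_{n\perp}|^2\to|e^{i\theta}-e^{i\theta'}|^2$.
\end{proof}

\section{The third fundamental form}\label{se:third}

\subsection{Construction}

\begin{lemma}\label{lm:structure}
Let $K$ be a convex domain.
\begin{enumerate}
\item For each $p\in V$ there is a $1$-Lipschitz map $\nu_p:Y\to\R/2\pi\Z$ with $\nu_p(e_p(\theta))=\theta$. In particular the equators are isometrically embedded circles of length $2\pi$.
\item The map $q:\Kh\to Y$ is proper and onto, and its fibers are the stars.
\item A path of length $\pi$ in $Y$ between opposite points of an equator is contained in this equator.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the coordinates of section \ref{ss:vertex}, and the flow for which $E$ is the origin. Let $K'\subset K$ be the convex hull of the poles and of the ball of radius $2\eps$ around $E$. For $x\in K^*$, let $\bar x$ be the first point of its trajectory which lies in $K'^*$, and let $\nu_p(x)$ be the longitude of $\bar x$.

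The surface $K'^*$ is invariant under rotation, and on it $Q\ge0$ and $|x_\perp|\ge1$. Let $\bar x''$ be obtained by rotating $\bar x'$ to the longitude of $\bar x$. Then
$$Q(\bar x,\bar x')=Q(\bar x,\bar x'')+|\bar x_\perp||\bar x'_\perp|\,|e^{i\nu_p(x)}-e^{i\nu_p(x')}|^2,$$
and therefore
\begin{equation}\label{eq:nu}
|e^{i\nu_p(x)}-e^{i\nu_p(x')}|^2\le Q(\bar x,\bar x')\le Q(x,x').
\end{equation}
So $\nu_p$ does not increase lengths, and it extends to $Y$. The vector $x-\bar x$ is future causal, and $\alpha,\beta\ge0$ at $\bar x$. Hence $|x_\perp-\bar x_\perp|^2\le\alpha(x)\beta(x)$, which tends to $0$ as $x\to p$. Thus $\nu_p(e_p(\theta))=\theta$.

(2) Suppose that $q(y)=q(y')$, and let $t\to0$ in lemma \ref{lm:base}(3). Either $y$ and $y'$ have the same maximal disk, or they are base points over the same $p$, and then they are equal by (1). So the fibers are the stars.

Let $C\subset\Kh$ be compact with $\Gamma C=\Kh$, and let $C'$ be a compact neighborhood of the union of the stars which meet $C$. The images of $C$ and of the frontier of $C'$ are disjoint compact sets, at some distance $\eta>0$. A path of length less than $\eta$ starting in $\gamma C$ stays in $\gamma C'$. So $d_K$-bounded sets are relatively compact in $\Kh$, and $q$ is proper and onto.

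(3) A common support plane of $K$ and $K'$ must touch $p$. Let $x\in K^*$ range over the preimage of a small closed ball of $Y$ disjoint from the equator. By (2), the points $\bar x$ stay in a compact subset of $K'^*$. By continuity of $\Phi$, none of their limit points is in $K^*$, so $t(\bar x)$ is bounded below. Lemma \ref{lm:flow}(3) then improves (\ref{eq:nu}) by a factor $\kappa<1$. So $\nu_p$ strictly shortens any path which leaves the equator, while opposite points are sent to points at distance $\pi$.
\end{proof}

Let $X$ be obtained from $Y$ by gluing a unit hemisphere $H_p$ along each equator. Gluing the same disks to $\Kh$ gives a surface $\Sigma$ equivariantly homeomorphic to $K^*\cup V$. By lemma \ref{lm:structure}, $X/\Gamma$ is the quotient of $\Sigma/\Gamma$ by an upper semi-continuous decomposition into finite trees. By Moore's theorem \cite[\S25]{Da}, it is a surface, and the quotient map is a limit of homeomorphisms.

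The marking therefore gives an isotopy class of homeomorphisms $X/\Gamma\to S$. The metric carried to $S$ in this way is the {\bf third fundamental form}. Its lift to $\Delta$ is $X$. Note that no component of $X$ is a sphere.

\subsection{Necessary conditions}

\begin{lemma}\label{lm:necessary}
The space $X$ is $\cat(1)$, and its closed geodesics of length $2\pi$ are exactly the equators. So the third fundamental form is admissible.
\end{lemma}

\begin{proof}
Approximate $K$ by smooth domains $K_n$. By lemma \ref{lm:conv}, the four-point $\cat(1)$ condition passes from $K_n^*$ to the complete length space $Y$, which is thus $\cat(1)$ \cite[II.1.11]{BH}. The equators are $\pi$-convex and locally finite, so $X$ is $\cat(1)$ by Reshetnyak's gluing theorem \cite[II.11.1]{BH}.

Let $Y_0=q(K^*)$, and for $s\in Y_0$ let $m(s)$ be the maximal disk of its fiber. Let $s,s'\in Y_0$ be at distance $l\in(0,\pi)$. Apply the proof of lemma \ref{lm:conv} to $m(s)$ and $m(s')$. It gives a curve $c$ in $K^*$, which we parametrize with unit speed, and which projects to the geodesic from $s$ to $s'$. So $Y_0$ is $\pi$-convex.

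Put $x=m\circ c$. Let $k$ be a linear form which is positive on $\cone(K)\setminus\{0\}$. Since $c-x\in\cone(K)$, inequality (\ref{eq:sine}) yields
$$k(x(r))\le k(c(r))\le\frac{\sin(l-r)\,k(m(s))+\sin r\;k(m(s'))}{\sin l}.$$
This applies to every sub-segment. It follows that $x$ is locally Lipschitz on $(0,l)$, and that $x''+x$ is a measure with values in $\cone(K)$.

The curve $x$ also has unit speed. Indeed, at each time either $x=c$, or $c-x\in\R p$ and $\la c,p\ra=0$ for some $p$ in the countable set $V$. Almost everywhere on the set of times corresponding to $p$ we have $c'-x'\in\R p$ and $\la c',p\ra=0$, so $\la x',x'\ra=\la c',c'\ra$.

Now consider a closed geodesic of length $2\pi$ in $X$. It is isometrically embedded. There are three cases.
\begin{itemize}
\item It lies in $Y_0$. Then lemma \ref{lm:closed} applies to its image under $m$, so it is an equator.
\item It lies in $Y$ but not in $Y_0$. Since $Y_0$ is $\pi$-convex, the geodesic contains an open arc of length $\pi$ disjoint from $Y_0$. This arc lifts continuously to base points, so it is half of an equator. By lemma \ref{lm:structure}(3), the rest is the other half.
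\item It enters the interior of some $H_p$, and so crosses it along a half great circle. The remaining arc has length $\pi$, and it cannot lie in $H_p$, since the midpoints of the two arcs are at distance $\pi$. By lemma \ref{lm:structure}(3) it does not lie in $Y$ either. So it crosses another hemisphere $H_{p'}$. By the same lemma both halves of the equator of $p'$ lie in the equator of $p$. Then $H_p\cup H_{p'}$ is a sphere, which is impossible.\qedhere
\end{itemize}
\end{proof}

\subsection{Continuity of the maximal disk}

For $s\in Y$, let $m(s)\in\Kh$ be the maximal element of the star $q^{-1}(s)$.

\begin{prop}\label{pr:jumps}
The map $m:Y\to\Kh$ is continuous outside a discrete set.
\end{prop}

\begin{proof}
The light rays going to $p$ form the set $\{\alpha=0,\ x_\perp=e^{i\theta},\ \beta\ge b(\theta)\}$, where
$$b(\theta)=\sup_{z\in K\setminus\{p\}}2\,e^{i\theta}\cdot z_\perp/\alpha(z)$$
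is the support function of a planar convex set. The set $I_p$ of directions where it is finite comes from a convex cone. So $I_p$ has at most two boundary points, and $b$ is continuous in its interior.

Let $s_n\to s$ and $m(s_n)\to y\ne m(s)$. Then $y$ is a non-maximal point of the star over $s$, so it lies on a closed ray ending at some $(p,\theta)$. If $\theta$ were interior to $I_p$, all points of $\Kh$ near $y$ would be non-maximal. Hence $s\in e_p(\partial I_p)$, and these finite sets form a locally finite family.
\end{proof}

\section{Uniqueness}\label{se:unique}

This section is devoted to the proof of the following statement.

\begin{thm}\label{tm:unique}
Let $(\phi_1,K_1)$ and $(\phi_2,K_2)$ be convex structures, and let $F:X_1/\Gamma\to X_2/\Gamma$ be an isometry compatible with the markings. Then the two structures are identified by a M\"obius map, which induces $F$.
\end{thm}

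\subsection{A comparison map}

We may assume that $\phi_1$ is the identity. Choose a loxodromic element $\gamma\in\Gamma$, and normalize so that both $\gamma$ and $\phi_2$ fix $0$ and $\infty$. Let $E$ be the geodesic from $0$ to $\infty$. For small $\eps$ it defines flows $\Phi_1,\Phi_2$ for $K_1,K_2$, each of which commutes with the corresponding action of $\gamma$.

For $x\in U$, let $e^{w(x)}\in D(x)$ be the end of the geodesic ray which leaves $E$ orthogonally and crosses the plane $x$ orthogonally. In the coordinates $w\in\C/2\pi i\Z$ and $\rho$,
\begin{equation}\label{eq:metric}
\la dx,dx\ra=|dw|_\rho^2-d\rho^2,\qquad
|dw|^2_\rho=\sinh^2\rho\,(\mathrm{Re}\,dw)^2+\cosh^2\rho\,(\mathrm{Im}\,dw)^2 .
\end{equation}
Since $Q\ge0$ on $K_i^*$, $w$ is a locally bi-Lipschitz chart of $K_i^*$. It preserves the orientation given by the marking, since $e^w$ picks a point in each disk. For an ideal vertex we put $e^{w(p)}=p$.

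Use $F$ and the marking to identify $X_1$, $X_2$ and $\Delta$ equivariantly, and call this surface $X$. By lemma \ref{lm:necessary}, $F$ preserves the hemispheres, and so also $Y$. It preserves the orientation, so we can use the same longitudes for corresponding vertices, which we denote by the same letter.

For $s\in Y$ let $\rho_i(s)\in[2\eps,\infty]$ be the level of $m_i(s)$, and put
$$\ell=\min(\rho_1,\rho_2).$$
On $H_p$ use polar coordinates $(\theta,r)$, with $r=1$ on the equator. Define
$$x_i(s)=\Phi_i(m_i(s),\ell(s))\quad\text{on }Y,\qquad
x_i(\theta,r)=\Phi_i\big((p,\theta),\ell(e_p(\theta))/r\big)\quad\text{on }H_p .$$
The two formulas agree on the equators. At each point $x_1$ and $x_2$ have the same level and, if it is finite, at least one of them is still in its dual surface.

By proposition \ref{pr:jumps}, $\rho_1$ and $\rho_2$ are continuous outside a discrete set $J$. In a small ball $B$ around each point of $J$, replace $\ell$ by a smaller function, still at least $\inf_B\ell$, so that it becomes continuous on $Y$ and remains $\gamma$-invariant. We call {\bf modified region} the union of these balls and of the sectors of hemispheres above them.

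The maps $x_i$ are now continuous on $X$. Indeed, if $s_n\to s$, then $m_i(s_n)$ accumulates only on the star over $s$, and all the trajectories from this star agree at the level $\ell(s)$. Define $\zeta_i:\C^*\to\C^*$ by
$$\zeta_i=e^{w\circ x_i}\ \text{ on }X=\Delta,\qquad\zeta_i=\phi_i\ \text{ on }Z\cap\C^* .$$

\begin{prop}\label{pr:zeta}
The map $\zeta_i$ is continuous and homotopic to $\phi_i$. At almost every point of $Z$ it is differentiable, with the same differential as $\phi_i$.
\end{prop}

\begin{proof}
Let $C_0\subset\Delta$ be compact, with $\Gamma C_0=\Delta$. There is a compact set $C\subset\Delta$, containing $C_0$, such that $\phi_j(C)$ contains the disks or points $m_j(s')$ for all $s'\in Y$ within distance $4$ of $C_0$, and for $j=1,2$.

Let $s\in gC_0$, with $g\in\Gamma$. The disk $x_i(s)$ meets $\phi_i(gC)$. Its level is at least the smallest level of the disks of $K_j^*$ contained in $\phi_j(gC)$, for $j=1,2$. In the coordinate $w$, a disk of level $\lambda\ge2\eps$ has diameter comparable to $e^{-\lambda}$. So, locally uniformly in $\C^*$,
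\begin{equation}\label{eq:error}
|\zeta_i(s)-\phi_i(s)|=O\big(\diam gC+\diam\phi_2(gC)\big).
\end{equation}
The elements of $\Gamma$ have uniformly bounded spherical distortion on a neighborhood of $C$ in $\Delta$. So $\Delta$ contains a disk centered at $s$ of radius comparable to $\diam gC$. Hence the error (\ref{eq:error}) tends to $0$ when $s\to z\in Z$. It is $o(|s-z|)$ if $z$ is a density point of $Z$ at which $\phi_2$ is differentiable. This proves continuity and the last assertion.

Let $q_i:\Sigma_i\to X$ be the collapsing map of section \ref{se:third}, and $k_i$ an equivariant homotopy inverse. Let $j_i:\Sigma_i\to\phi_i(\Delta)$ be the choice of points which defines the marking, equal to $p$ on $H_p$. The points $j_i(y)$ and $\zeta_i(q_iy)$ both lie in the disk $x_i(q_iy)\subset\C^*$. So
$$\zeta_i\simeq\zeta_iq_ik_i\simeq j_ik_i\simeq\phi_i$$
on $\Delta$. By the estimate above, the tracks of these homotopies become small near $Z$, so they extend to $\C^*$.
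\end{proof}

We can therefore define a continuous function $G=\log(\zeta_2/\zeta_1):\C^*\to\C$. It satisfies $G\circ\gamma=G+\varpi$ for some constant $\varpi\in\C$, so it induces a map
$$G:\ \C^*/\la\gamma\ra\longrightarrow\C/\varpi\Z .$$
The source is a torus and the target is not compact, so this map has degree zero.

\subsection{The sign of the Jacobian}

Outside the modified region we use three kinds of oriented charts:
\begin{itemize}
\item at the points of $Z$, the usual coordinate of $\C$;
\item on the complement $O$ in $X$ of the closed hemispheres, the coordinate $w\circ m_1$;
\item on the part of an open hemisphere where the common level $\lambda$ of $x_1$ and $x_2$ is finite, the coordinates $\theta$ and $\lambda$, in the order which gives the orientation of $X$.
\end{itemize}

\begin{prop}\label{pr:jac}
In these charts the Jacobian of $G$ is non-negative almost everywhere. In those of the last two kinds $G$ is locally Lipschitz and, almost everywhere, its Jacobian vanishes only if $x_1\in K_1^*$, $x_2\in K_2^*$ and $dG=0$.
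\end{prop}

\begin{proof}
At almost every point of $Z$, the differential of $G$ is that of $\log(\phi_2(z)/z)$, which is complex linear.

On $O$, the planes $m_i(s)$ touch $K_i$ only at finite points. As in the proof of lemma \ref{lm:base}, the chords of $K_i^*$ are then locally uniformly spacelike, so that $d_{K_i}$ is locally bi-Lipschitz to the distance in the chart $w$. Thus $m_1,m_2,x_1,x_2$ are locally Lipschitz.

At a point $x$ where the support function is differentiable, the nearby contact points converge to the contact point of $x$. So all nearby chords are asymptotically tangent, and $d_{K_i}(x,x')^2\sim Q(x,x')$ as $x'\to x$. Since $F$ is an isometry, $\la dm_1,dm_1\ra=\la dm_2,dm_2\ra$ almost everywhere, and this form is positive definite.

Consider the set where $x_1\in K_1^*$; the other case is symmetric. There $x_1=m_1$, so lemma \ref{lm:flow} gives, almost everywhere on this set,
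\begin{equation}\label{eq:compare}
\la dx_2,dx_2\ra\le\la dx_1,dx_1\ra .
\end{equation}
Equality holds where $x_2\in K_2^*$. Elsewhere the inequality is strict on all non-zero vectors.

The same is true on a hemisphere. By lemma \ref{lm:base}(2), the $x_i$ are locally Lipschitz in $(\theta,\lambda)$, and $\la dx_i,dx_i\ra\le d\theta^2$. Almost everywhere on the set where $x_i\in K_i^*$ this form equals $d\theta^2$, since $x_i$ is on the light ray of longitude $\theta$. Elsewhere it is at most $\kappa\,d\theta^2$, with $\kappa<1$, and it is negative on $\partial/\partial\lambda$.

Now $x_1$ and $x_2$ have the same level. So the terms $d\rho^2$ of (\ref{eq:metric}) cancel in (\ref{eq:compare}), leaving $|dw_2|_\rho\le|dw_1|_\rho$, where $w_i=w\circ x_i$. The differential $dw_1$ is invertible and preserves the orientation. Writing $dw_2=L\,dw_1$, we get
$$\det dG=\det(1-L)\det dw_1,\qquad\|L\|\le1 .$$
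This is non-negative. It is positive where $x_2\notin K_2^*$, because then $\|L\|<1$. Where $x_2\in K_2^*$, $L$ is a rotation, and $\det(1-L)=0$ forces $L=1$.
\end{proof}

\subsection{End of the proof}

\begin{prop}\label{pr:zero}
For the unmodified function $\ell$, the Jacobian of $G$ vanishes almost everywhere in the charts of the last two kinds.
\end{prop}

\begin{proof}
Fix $\eta>0$. As the ball around a point $s\in J$ shrinks, the values of $G$ on the corresponding modified region accumulate on finitely many curves
$$\lambda\mapsto w(\Phi_2(y_2,\lambda))-w(\Phi_1(y_1,\lambda)),$$
where $y_i$ is the maximal element or a base point of the star over $s$. These curves are compact and have zero area. Since $J$ is countable, we can choose the balls so that the image of the closed modified regions has area less than $\eta$.

The following sets have null images:
\begin{itemize}
\item the points of level $\infty$, where $G$ takes countably many values;
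\item the unmodified points of finite level on the equators, which form graphs in the $(\theta,\lambda)$-planes, where $G$ is locally Lipschitz;
\item the null sets, in the charts, on which differentiability or proposition \ref{pr:jac} fails (on $Z$ we use (F2));
\item the points where $G$ is differentiable with zero Jacobian.
\end{itemize}
Take a value outside all these images. At each of its preimages $G$ is differentiable with positive Jacobian. So the preimages are isolated, finite in number, and of local degree $1$. As the degree of $G$ is zero, there are none.

The set where the Jacobian is positive has therefore an image of area at most $\eta$. Let the balls shrink and $\eta\to0$. For the unmodified map this set has a null image, so it is null by the area formula.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:unique}]
We use the unmodified function $\ell$. If $\rho_1\ne\rho_2$ at a point of $Y\setminus J$, then one of the $x_i$ is outside $K_i^*$ on an open subset of $O$, or of a hemisphere. This contradicts propositions \ref{pr:jac} and \ref{pr:zero}. So $\rho_1=\rho_2$ on $Y\setminus J$, and $G$ is locally constant in the charts of the last two kinds.

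On a hemisphere, $G$ is thus constant along each meridian not ending in $J$, and equal there to its value at the pole. We give it the same value on the remaining meridians. Then $G$ is continuous on $X\setminus J$ and takes countably many values. It is therefore constant on each component $X_0$ of $X$, minus $J$.

Let $A_0$ be the M\"obius map $z\mapsto e^Gz$ given by this constant. Outside the stars over $J$, it sends the maximal disks and the light rays of $K_1^*$ lying over $X_0$ to the corresponding ones of $K_2^*$. By density it sends this component of $K_1^*$ onto that of $K_2^*$, and it induces $F$ on $X_0$. The disks of a component, together with its vertices, fill a component of $\phi_i(\Delta)$. So the maps $A_0$ combine into a conformal map $\psi:\Delta\to\phi_2(\Delta)$.

The map $A_0$ is determined by its action on the maximal disks, since they accumulate at infinitely many points. Hence $\psi$ is equivariant. It is equivariantly isotopic to $\phi_2$, because $F$ respects the markings. By (F1), $\psi$ is the restriction of a M\"obius map $A$ equal to $\phi_2$ on $Z$. Finally $AK_1^*=K_2^*$, so $AK_1=K_2$.
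\end{proof}

\section{Compactness}\label{se:compact}

Say that a convex structure is {\bf polyhedral} if it has no ideal vertex and $K$ is bounded by finitely many orbits of planes. Then $K^*$ is made of convex spherical polygons, one for each vertex of $K$. Each face of $K$ gives a cone point, with angle $2\pi$ plus the area of the face.

\begin{lemma}\label{lm:compact}
Let $(\phi_n,K_n)$ be polyhedral structures whose third fundamental forms $d_n$ have bounded area and converge uniformly on $S$ to an admissible metric $d$. After normalization, a subsequence converges to a convex structure $(\phi,K)$ with third fundamental form $d$. Moreover the isometries $\iota_n:K_n^*\to(\Delta,d_n)$ converge to the corresponding map $\iota:K^*\to(\Delta,d)$.
\end{lemma}

Let $I_n$ be the metric induced on $\partial K_n/\Gamma$. By the Gauss--Bonnet formula its area is that of $d_n$ minus $2\pi\chi(S)$, so it is bounded by a constant $a$. The lifts of $d_n$ to $\Delta$ converge uniformly on pairs of points at bounded distance. Consequently:
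\begin{itemize}
\item[(P)] for each $R$, the number of points of a $\Gamma$-orbit in a ball of radius $R$ of $K_n^*$ is bounded, independently of the orbit, the ball and $n$.
\end{itemize}

\subsection{Bounding the deformations}

Let $W=H^3\setminus K_n$. For $z\in W$, let $\Pi(z)\in K_n^*$ be the support plane orthogonal to the shortest segment from $z$ to $K_n$. The map $\Pi$ and the nearest point projection $W\to\partial K_n$ are homotopy equivalences, compatible with the marking.

\begin{prop}\label{pr:arcs}
Let $c$ be an arc in $W$ of length at most $\eta\le1/10$, within distance $1/10$ of $K_n$. There is an arc $c'$ in $W$ with the same ends, of length at most $40\eta$, such that $\Pi(c')$ is homotopic with fixed ends to a path of length at most $80$.
\end{prop}

\begin{proof}
Let $z\in W$ be within distance $1$ of $K_n$. In a Klein model centered at $z$, the support planes separating $z$ from $K_n$ form the set $\{h<0\}$, which is a convex subset of an open hemisphere. By (\ref{eq:klein}), its great circle arcs have length at most $\pi\cosh1<5$ in $K_n^*$.

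Let $[z,z']\subset W$ be a segment within distance $1$ of $K_n$. Some support plane $x$ separates the whole segment from $K_n$. Joining each point of $\Pi([z,z'])$ to $x$ by the arcs above gives a homotopy to a path of length at most $10$.

Take a regular tetrahedron of circumradius $4\eta$ centered at an end of $c$. It contains $c$. Each point of $c$ lies in a half-space disjoint from $K_n$, so it can be joined to a vertex of the tetrahedron by a segment in $W$. This covers $c$ by four open sets. By connectedness, the ends of $c$ are joined by a chain of at most eight such segments, each of length at most $5\eta$.
\end{proof}

\begin{prop}\label{pr:systole}
The systoles of the metrics $I_n$ are bounded below.
\end{prop}

\begin{proof}
Suppose that essential simple loops $c_n$ have $I_n$-lengths $\eta_n\to0$.

Assume first that $c_n$ represents a non-trivial element $\gamma_n\in\Gamma$. Push it slightly into $W/\Gamma$. Proposition \ref{pr:arcs} gives a point of $K_n^*$ moved by at most $80$ under an unbounded number of powers of $\gamma_n$. This contradicts (P).

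So $c_n$ lifts to a simple loop in $\partial K_n$, which separates two points of $\phi_n(Z)$. The geodesic joining them lies in the interior of $K_n$ and is linked with $c_n$. So it contains a point $o$ such that $c_n$ lies within distance $\eta_n$ of $o$. Use a Klein model centered at $o$, with this geodesic as vertical axis.

Let $z\in K_n$ be at Euclidean distance $r>0$ from the axis. The triangle spanned by $z$ and the poles contains the half-disk of radius $r/2$ centered at $o$. The loop $c_n$ avoids the relative interior of this triangle, but crosses the half-plane which contains it. Hence $r\le2\eta_n$.

By (\ref{eq:klein}), the vertical support planes then form a loop in $K_n^*$ of length at most $2\pi/\sqrt{1-4\eta_n^2}$. It is essential, since it separates the poles. In the limit, $(\Delta,d)$ contains an essential loop of length at most $2\pi$. A shortest loop in its homotopy class is a closed geodesic which bounds no disk, so $d$ is not admissible.
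\end{proof}

\begin{prop}\label{pr:teich}
The deformations $\phi_n$ stay in a compact subset of the Teichm\"uller space of $S$.
\end{prop}

\begin{proof}
We work on one component of $S$. Write $L_I(c)$ for the least length in the homotopy class of an essential simple loop $c$, for a metric $I$.

Fix $\eta\le1/10$ such that $41\eta$ is less than all the systoles. Push a shortest representative of $c$ slightly into $W/\Gamma$, cut it into arcs of length at most $\eta$, and replace each arc as in proposition \ref{pr:arcs}. This does not change the homotopy class, because the projection to $\partial K_n$ is $1$-Lipschitz. Hence $L_{d_n}(c)\le CL_{I_n}(c)$, with $C$ independent of $c$ and $n$.

Fix a hyperbolic metric $I_0$ on $S$, and write $\Ext_n$ for extremal length in the conformal class of $I_n$. The quantities $L_{d_n}(c)$, $L_{I_0}(c)$ and $\Ext_0(c)^{1/2}$ are comparable, uniformly in $c$ and $n$. Therefore
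$$\Ext_n(c)\ge L_{I_n}(c)^2/a\ge C^{-1}\Ext_0(c),$$
for another constant $C$. By Kerckhoff's formula \cite{Ke}, the Teichm\"uller distance between these two conformal classes is $\frac12\log\sup_c\Ext_0(c)/\Ext_n(c)$. So it is bounded. Then $L_{I_n}(c)^2\le a\Ext_n(c)$ is bounded for each $c$.

The nearest point projection from $\partial K_n$ to the dome is $1$-Lipschitz. So every curve has bounded length in the intrinsic hyperbolic metric of the dome. These metrics thus stay in a compact subset of Teichm\"uller space, and their injectivity radii have a lower bound $\nu>0$.

By a theorem of Bridgeman and Canary \cite[Theorem 1.2]{BC}, each component of $\phi_n(\Delta)$ has an equivariant map to its dome, homotopic to the nearest point retraction, which is quasiconformal with dilatation bounded in terms of $\nu$. (A flat dome is doubled in the usual way.) The result follows.
\end{proof}

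\subsection{The limit}

After passing to a subsequence and normalizing, $\phi_n$ converges uniformly to a deformation $\phi$, and $K_n$ converges to an invariant closed convex set $K\supset\phi(Z)$.

\begin{prop}
The pair $(\phi,K)$ is a convex structure.
\end{prop}

\begin{proof}
Suppose that a plane $x\in K^*$ meets the convex hull of $\phi(Z)$. Then it contains a complete geodesic of the dome. The dome is cocompact, so infinitely many elements of $\Gamma$ send $x$ to planes meeting a fixed compact subset of $H^3$. These planes accumulate in $K^*$. So arbitrarily many of them are at mutual $d_K$-distance less than $1$. By lemma \ref{lm:conv} this contradicts (P). Condition (1) of definition \ref{df:convex} follows.

Each point of $\phi(\Delta)$ has a closed half-space neighborhood $B$ which, for large $n$, is disjoint from $\phi_n(Z)$ and from its own translates. The set $K_n\cap B$ is compact in $H^3$. Its boundary has area at most $2a$, since its flat face has less area than the rest.

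Boundary area is monotone under inclusion, and continuous, on compact convex sets. So every compact convex subset of $K\cap B$ in $H^3$ has boundary area at most $2a$. In particular $\partial K\cap B$ has finite area. An ideal polyhedron with $k$ vertices has boundary area $2\pi(k-2)$, so $K\cap B$ has at most $2+a/\pi$ ideal points. Finitely many such $B$ cover $\phi(\Delta)$ modulo $\Gamma$, and the rest of $\partial K/\Gamma$ is relatively compact. This gives conditions (2) and (3).
\end{proof}

\begin{proof}[Proof of lemma \ref{lm:compact}]
Let $x_n\in K_n^*$ converge to $x\in K^*$. The stabilizer of the component of $x$ is non-elementary, so it contains two elements with trivial common centralizer in $\Gamma$. By lemma \ref{lm:conv} they move $\iota_n(x_n)$ by a bounded distance. As $\Gamma$ acts properly and cocompactly on $\Delta$, the points $\iota_n(x_n)$ stay in a compact set.

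By lemma \ref{lm:conv} again, a subsequence of the $\iota_n$ converges to an equivariant map $\iota$, which defines a map $Y\to(\Delta,d)$ preserving distances truncated at $\pi$. It is injective, and it sends each equator to a closed geodesic of length $2\pi$. Such a geodesic bounds a hemisphere, which is unique since $\Delta$ has no spherical component. So $\iota$ extends to an equivariant map $X\to\Delta$ which is isometric on each $H_p$.

The induced map $X/\Gamma\to S$ is homotopic to the marking. To check this, take a finite graph in $K^*/\Gamma$ carrying the fundamental group of each component of $X/\Gamma$, and approximate it by graphs in $K_n^*/\Gamma$. On these graphs, choose points in the disks which converge to a choice for $K$. Their images under $\phi_n^{-1}$ give maps homotopic to $\iota_n$, and both sequences of maps converge uniformly. Since $S$ is aspherical, the claim follows. In particular $\iota$ is onto.

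Each $y\in Y$ is at distance at least $\pi$ from $e_p(\nu_p(y)+\pi)$. An interior point of a hemisphere is at distance less than $\pi$ from its whole boundary. So $\iota(Y)$ avoids the interior of $\iota(H_p)$, which is therefore a component of the complement of $\iota(Y)$. Distinct vertices have distinct equators, so they give distinct components. Hence $\iota$ is bijective.

Finally, $\iota$ is locally isometric on $Y$ and on each $H_p$, and these sets form a locally finite closed cover with $\pi$-convex images. So $\iota$ is an isometry.
\end{proof}

\section{Existence}\label{se:exist}

Say that a locally $\cat(1)$ metric on $S$ is {\bf large} if its lift to $\Delta$ has no closed geodesic of length at most $2\pi$.

\subsection{Deforming polyhedral structures}

Let $T$ be a triangulation of $S$, with $v$ vertices and $e=3v-3\chi(S)$ edges. Let $\mathcal L_T\subset(0,\pi/2)^e$ be the set of edge lengths $l$ satisfying the strict triangle inequalities and such that the metric $d_l$, obtained by gluing spherical triangles, is large and has angle greater than $2\pi$ at every vertex. Call $l$ {\bf realized} if $d_l$ is the third fundamental form of a polyhedral structure.

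\begin{lemma}\label{lm:openclosed}
The realized points form an open and closed subset of $\mathcal L_T$.
\end{lemma}

\begin{proof}
Let $l$ be realized by $(\phi,K)$. Then $K$ has $v$ orbits of faces. Moving $\phi$ in Teichm\"uller space, and moving the $v$ planes, gives a family of polyhedral structures parametrized by an open ball of dimension $-3\chi(S)+3v=e$.

The dual polygons of a nearby structure are obtained from those of $K$ by adding diagonals and changing the lengths slightly. The edges of $T$ are shorter than $\pi$ and contain no cone point in their interior. So $T$ persists as a geodesic triangulation, with edge lengths varying continuously. We get a continuous map from the ball to $\R^e$. It is injective by theorem \ref{tm:unique}, if the ball is small. By invariance of domain it is open.

Now let realized points $l_n$ converge to $l\in\mathcal L_T$. Lemma \ref{lm:compact} gives a limit $(\phi,K)$ with third fundamental form $d_l$. It has no ideal vertex, so $\iota:K^*\to\Delta$ is a homeomorphism. The planes of the faces of $K_n$ are the points which $\iota_n$ sends to the vertices of $T$. By lemma \ref{lm:conv} they converge to the corresponding points of $K^*$.

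The disks of these planes are compact in $\phi(\Delta)$, so their orbits are locally finite, uniformly in $n$. Hence $K$ is bounded by the limit planes, and $l$ is realized.
\end{proof}

\subsection{Approximating admissible metrics}

\begin{prop}\label{pr:stable}
Let $d_n$ be Riemannian metrics or spherical cone metrics on $S$, of curvature at most $1$, converging uniformly to a metric $d$. Suppose that each point has a neighborhood whose $d_n$-area is less than $2\pi$ for large $n$. If each $(\Delta,d_n)$ has a closed geodesic of length at most $L\le2\pi$, then so does $(\Delta,d)$.
\end{prop}

\begin{proof}
By (F3) there are isometrically embedded circles of lengths $L_n\le L$. If $L_n\to0$, they bound disks of small diameter, whose area is at least $2\pi$ by the Gauss--Bonnet formula. This is excluded. So, after translation by $\Gamma$, a subsequence converges to an isometrically embedded circle.
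\end{proof}

\begin{lemma}\label{lm:smooth}
Let $g$ be a large Riemannian metric on $S$ with curvature less than $1$. Then $g$ is a bi-Lipschitz limit of third fundamental forms of polyhedral structures.
\end{lemma}

\begin{proof}
Let $K_0$ be a smooth convex domain, and identify $\partial K_0/\Gamma$ with $S$. Its third fundamental form $g_0$ is large and has curvature less than $1$. Join $g_0$ to $g_1=g$ by a path $(g_s)$ of such metrics: multiply $g_0$ by a large constant, interpolate linearly to the same multiple of $g$, and scale back.

Choose a maximal $\eta$-separated subset of $\partial K_0/\Gamma$ for the second fundamental form. Let $P$ be the convex set bounded by the tangent planes at the lifts of these points. In a Klein model centered at a point of $\partial K_0$, rescale the tangent directions by $\eta^{-1}$ and the normal direction by $\eta^{-2}$. As $\eta\to0$, $\partial K_0$ converges to a paraboloid, and the faces of $P$ converge to the polygons lying above the Voronoi cells of a separated net in the plane.

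So, for small $\eta$, $P$ is polyhedral and its faces have area at least $c\eta^2$, where $c>0$ does not depend on $\eta$. Cutting the dual polygons by diagonals gives a triangulation $T$ of $S$, which after rescaling is close to a Delaunay triangulation of the net. Its edges have lengths comparable to $\eta$, and its angles are bounded below. Therefore $T$ can be straightened to a geodesic triangulation for each $g_s$, with edge lengths $l(s)$. Since $g_s$ has curvature less than $1$, angle comparison shows that $d_{l(s)}$ has cone angles greater than $2\pi$.

Let $l'$ be the edge lengths of $T$ in $P^*$. They are lengths of chords of the smooth spacelike surface $K_0^*$, so $l'-l(0)=O(\eta^3)$. The second derivatives of a cone angle with respect to the lengths are $O(\eta^{-2})$. At the point $rl'+(1-r)l(0)$, with $0<r\le1$, each cone angle is therefore at least
$$2\pi+rc\eta^2-O\big(r(1-r)\eta^4\big)>2\pi .$$

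We have obtained a path from $l'$ to $l(0)$ and then to $l(1)$, along which all cone angles exceed $2\pi$. Each metric of this path is $(1+o(1))$-bi-Lipschitz to some $g_s$ as $\eta\to0$. By proposition \ref{pr:stable} and the compactness of the family $(g_s)$, the path lies in $\mathcal L_T$ for small $\eta$. Since $l'$ is realized, so is $l(1)$, by lemma \ref{lm:openclosed}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem \ref{tm:main}]
By lemma \ref{lm:necessary}, third fundamental forms are admissible and the ideal vertices correspond to the hemispheres. Injectivity follows from theorem \ref{tm:unique}.

Let $d$ be admissible. We use a theorem of Chowdhury, Hu, Romney and Tsou \cite{CHRT}: a locally $\cat(1)$ surface has locally finite area, and is a uniform limit of Riemannian metrics $g_n$ of curvature at most $1$, such that the upper limit of the $g_n$-areas of any compact set is its area in the limit.

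By proposition \ref{pr:stable}, the closed geodesics of $(\Delta,g_n)$ have length at least $2\pi-o(1)$. After multiplication by factors larger than $1$ and tending to $1$, the $g_n$ are large and have curvature less than $1$. By lemma \ref{lm:smooth}, $d$ is then a uniform limit of third fundamental forms of polyhedral structures, with bounded areas. Lemma \ref{lm:compact} provides a convex structure with third fundamental form $d$.
\end{proof}

\subsection{Dihedral angles and circle packings}

\begin{proof}[Proof of theorem \ref{tm:angles}]
For an ideal structure, the faces are ideal polygons and $K^*$ is a union of light rays. So $Y$ is the dual graph, with the exterior dihedral angles as edge lengths. Circuits are closed geodesics of $X$, so (R) follows from lemma \ref{lm:necessary}. The pair $(\sigma,w)$ determines $X$, so uniqueness follows from theorem \ref{tm:unique}.

Conversely, let $w$ satisfy (R). Give the dual edges the lengths $w$, and glue a hemisphere in each dual face. The cone angles are at least $3\pi$. We check admissibility following Rivin \cite{Ri}. In $\Delta$ the boundary of each hemisphere is simple, since there is no circuit shorter than $2\pi$.

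Consider a path without backtracking, of length at most $\pi$, in the lifted graph, joining opposite points of an equator. It is half of that equator. Otherwise it would form an elementary circuit with each half, and three faces would make up a sphere.

Now let a closed geodesic of length at most $2\pi$ cross a hemisphere $H$. Its remaining arc cannot lie in $H$, as there would be an angle less than $\pi$. By the previous remark it does not lie in the graph. So it crosses another hemisphere, which by the same remark has the same equator as $H$. This again gives a sphere. Hence closed geodesics of length at most $2\pi$ are circuits, and they are elementary by (R).

Theorem \ref{tm:main} gives a structure $(\phi,K)$ with this third fundamental form. If $K$ were not the convex hull of its ideal points, some support plane would touch no ideal point. It would give a point of $X$ outside all closed hemispheres, and there is none. So the structure is ideal. Its dual graph is the union of the equators, so its combinatorics and its angles are $\sigma$ and $w$.
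\end{proof}

\begin{proof}[Proof of theorem \ref{tm:koebe}]
We use Thurston's correspondence, see \cite[section 10]{S1}. Adding to a packing the circle through the three tangency points of each interstice identifies packings with nerve $T$ with ideal structures having right dihedral angles, whose dual graph is the incidence graph between vertices and triangles of $T$.

This graph is bipartite, and its faces are quadrilaterals, one for each edge of $T$. The lift of $T$ is simplicial, so there is no circuit with two edges. A circuit with four edges comes from two triangles with two common vertices. These triangles share an edge, so the circuit is elementary. Thus $w=\pi/2$ satisfies (R), and theorem \ref{tm:angles} applies.
\end{proof}

\section{Remarks and questions}

\subsection{Punctured boundary components}

The manifold $N$ is allowed to have cusps, but the surface $S$ on which the metric is prescribed must be closed. We do not treat punctured components. There, a support plane can be fixed by a parabolic element, and $\Gamma$ no longer acts properly on the dual surface. Is there a version of theorem \ref{tm:main} for metrics of finite area on punctured surfaces?

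\subsection{Boundaries meeting the convex core}

Condition (1) of definition \ref{df:convex} is forced if the third fundamental form is to be a metric on $S$. Indeed, as seen in section \ref{se:compact}, the action of $\Gamma$ on $K^*$ is not proper when $\partial K$ meets the dome. In that case the dual object should combine two-dimensional pieces with trees dual to measured laminations. Describing these objects would give a common extension of theorem \ref{tm:main} and of the results of \cite{BO,Le,DS}; this is not done here.

\end{document}
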